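\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Kt}{\mathbb{K}}
\newcommand{\Ut}{\mathbb{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\der}{\vartriangleright}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\BVal}{\mathrm{BVal}}
\newcommand{\Eqv}{\mathsf{Eqv}}
\newcommand{\MEqv}{\mathsf{MEqv}}
\newcommand{\EThm}{\exists\mathsf{Thm}}
\newcommand{\NM}{\mathsf{NMatr}}
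\newcommand{\TILE}{\mathsf{TILE}}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\dwn}{\mathsf{down}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}

\title{Equivalence of non-deterministic logical matrices is undecidable with three values, or with multiple conclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-deterministic logical matrices (Nmatrices) give finite semantics to many logics that have no finite characteristic matrix. Caleiro, Filipe and Marcelino proved that it is undecidable whether two finite Nmatrices induce the same single-conclusion logic. They asked for decidable subclasses and left the multiple-conclusion problem open. We show that the single-conclusion problem is undecidable already for three truth-values, and decidable in polynomial time for two. Over a fixed signature, it is undecidable exactly when some connective has arity at least two. We also prove that the multiple-conclusion problem is undecidable, but with a different boundary. It is decidable for each fixed number of truth-values, and over a fixed signature it is undecidable exactly when there are both a constant and a connective of arity at least two.
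\end{abstract}

\section{Introduction}

In a logical matrix, the value of a compound formula is a function of the values of its immediate subformulas. The non-deterministic matrices (Nmatrices) of Avron and Lev~\cite{AL} only prescribe a set from which that value is to be chosen. A finite Nmatrix still induces a compact and decidable logic, and many more logics become finite-valued in this way.

Comparing two such semantics is harder. Equality of the logics of two finite matrices is decidable (see~\cite{Dev,CFM}). For Nmatrices, suitable homomorphisms provide sufficient conditions~\cite{AZ}, and the Nmatrix models of a multiple-conclusion logic are described by class operators in~\cite{CMR}, but neither approach gives an algorithm. Indeed, building on the undecidability of theorem existence~\cite{FMC,FCM}, Caleiro, Filipe and Marcelino~\cite{CFM} proved that equivalence of finite Nmatrices is undecidable. In their reduction, both the signature and the set of truth-values grow with the counter machine being simulated. They ask for subclasses on which equivalence is decidable, and they leave open the corresponding problem for multiple-conclusion logics~\cite{SS}.

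We solve the multiple-conclusion problem. For both notions of logic, we also determine exactly which numbers of truth-values, and which signatures, make equivalence undecidable.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{2.7cm}|p{4cm}|p{4.5cm}}
 & single conclusion & multiple conclusions\\ \hline
no restriction & undecidable~\cite{CFM} & undecidable (Theorem~\ref{thm:multi})\\ \hline
at most $n$ values & undecidable iff $n\geq 3$ (Theorems~\ref{thm:three} and~\ref{thm:two}) & decidable for each $n$ (Theorem~\ref{thm:bounded})\\ \hline
fixed signature (Theorem~\ref{thm:sig}) & undecidable iff some arity is at least $2$ & undecidable iff some arity is at least $2$ and some arity is $0$
\end{tabular}
\end{center}

The three-valued result holds even for pairs of Nmatrices that differ in a single table entry. For two-valued Nmatrices, and for multiple-conclusion logics without constants, we obtain explicit necessary and sufficient criteria for equivalence.

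Section~\ref{sec2} fixes notation and states the known results that we use. Sections~\ref{sec3} and~\ref{sec4} treat three-valued and two-valued Nmatrices. Section~\ref{sec5} proves that multiple-conclusion equivalence is undecidable, and Section~\ref{sec6} establishes two decidable cases. Section~\ref{sec7} classifies the signatures, and Section~\ref{sec8} discusses what remains open.

\section{Basic notions and results}\label{sec2}

\subsection{Nmatrices and their logics}

All signatures are finite. We write $\Sigma^{(k)}$ for the set of $k$-ary connectives of $\Sigma$, call the members of $\Sigma^{(0)}$ \emph{constants}, and put $[k]=\{1,\dots,k\}$. The set $L_\Sigma$ of formulas is built over denumerably many variables. A formula is \emph{closed} if it contains no variable, and $\sub(A)$ is the set of subformulas of $A$. The \emph{head} of $A=f(A_1,\dots,A_k)$ is $f$, and its \emph{pattern} in a set $X$ of formulas is
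\[\pat_X(A)=\{i\in[k]:A_i\in X\}.\]

A (finite) \emph{$\Sigma$-Nmatrix} $\Mt=\langle V,D,\cdot_\Mt\rangle$ consists of a finite non-empty set $V$ of truth-values, a set $D\subseteq V$ of \emph{designated} values, and a map $f_\Mt:V^k\to 2^V\setminus\{\emptyset\}$ for each $f\in\Sigma^{(k)}$. A \emph{prevaluation} is a map $v$ into $V$, defined on a set of formulas closed under subformulas, such that
\[v(f(A_1,\dots,A_k))\in f_\Mt(v(A_1),\dots,v(A_k))\]
throughout its domain. We call $(v(A_1),\dots,v(A_k))$ the \emph{input} of $f(A_1,\dots,A_k)$ under $v$. The prevaluations defined on all of $L_\Sigma$ are the \emph{valuations}, and they form the set $\Val(\Mt)$. Every prevaluation extends to a valuation.

We write $\Gamma\der_\Mt\Theta$ if every valuation that designates all members of $\Gamma$ designates some member of $\Theta$, and $\Gamma\vdash_\Mt A$ if $\Gamma\der_\Mt\{A\}$. These are the \emph{multiple-conclusion} and \emph{single-conclusion} logics of $\Mt$. Both are compact~\cite{AL}. A \emph{theorem} of $\Mt$ is a formula $A$ with $\emptyset\vdash_\Mt A$.

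A valuation induces the \emph{bivaluation} $b:L_\Sigma\to\{0,1\}$ that takes the value $1$ exactly on the formulas it designates. Let $\BVal(\Mt)$ be the set of bivaluations so obtained. Since $b\in\BVal(\Mt)$ exactly when $b^{-1}(1)\der_\Mt b^{-1}(0)$ fails, we have
\[{\der_{\Mt_2}}\subseteq{\der_{\Mt_1}}\quad\text{if and only if}\quad\BVal(\Mt_1)\subseteq\BVal(\Mt_2).\]
Two prevaluations with the same domain \emph{match} if they designate the same formulas. The \emph{unconstrained} Nmatrix $\Ut_\Sigma$ has $V=\{0,1\}$, $D=\{1\}$ and all entries equal to $\{0,1\}$. Thus $\BVal(\Ut_\Sigma)$ contains every bivaluation.

\subsection{Computational problems}

For a class $\mathcal M$ of Nmatrices, given by their full tables, we consider three problems.
\begin{itemize}
\item $\Eqv(\mathcal M)$: given $\Mt_1,\Mt_2\in\mathcal M$ over the same signature, are they \emph{equivalent}, that is, does ${\vdash_{\Mt_1}}={\vdash_{\Mt_2}}$ hold?
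\item $\MEqv(\mathcal M)$: given the same data, does ${\der_{\Mt_1}}={\der_{\Mt_2}}$ hold?
\item $\EThm(\mathcal M)$: does a given $\Mt\in\mathcal M$ have a theorem?
\end{itemize}
We write $\NM$ for the class of all finite Nmatrices, $\NM_n$ for those with at most $n$ values, and $\NM_\Sigma$ for those over $\Sigma$. Consequence between finite sets can be decided by listing prevaluations, so compactness puts both equivalence problems in $\Pi^0_1$.

A \emph{tiling system} $\cT=\langle T,\Hor,\Ver,t_0,t_1\rangle$ consists of a finite set $T$, relations $\Hor,\Ver\subseteq T^2$ and tiles $t_0,t_1\in T$. A \emph{tiling} is a map $\theta:\{0,\dots,n\}\times\{0,\dots,m\}\to T$, for some $n,m\geq0$, such that $\theta(0,0)=t_0$, $\theta(n,m)=t_1$, and
\[(\theta(i,j),\theta(i+1,j))\in\Hor,\qquad(\theta(i,j),\theta(i,j+1))\in\Ver\]
whenever these pairs are defined. The problem $\TILE$, of whether a given system has a tiling, is $\Sigma^0_1$-complete by the standard encoding of halting computations (see~\cite{vEB,LW}). The two corner tiles suffice to impose conditions on all four sides, because $\Hor$ and $\Ver$ can propagate a tag along a row or a column.

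We use two classical results. \emph{Rabin's theorem}~\cite{Rabin} says that the monadic second-order theory of the tree of all words over a finite alphabet, with its successor functions, is decidable. \emph{Dickson's lemma}~\cite{Dickson} says that every infinite sequence in $\mathbb N^k$ has an infinite non-decreasing subsequence, so that every subset of $\mathbb N^k$ has finitely many minimal elements. In Section~\ref{sec7} we also need the following construction.

\begin{proposition}[{\cite[Section 4]{CFM}}]\label{prop:tilde}
From a $\Sigma$-Nmatrix $\Mt$ one can compute a $\Sigma$-Nmatrix $\widetilde\Mt$ that is equivalent to $\Ut_\Sigma$ if and only if $\Mt$ has no theorems.
\end{proposition}

\section{Undecidability of $\Eqv(\NM_3)$}\label{sec3}

The construction behind Proposition~\ref{prop:tilde} adds truth-values, so we cannot use it here. We first express $\TILE$ by a list of tests, each of which needs only one bit per formula. We then run all the tests inside one three-valued Nmatrix.

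\subsection{Tests}

\begin{definition}
A \emph{test} on a signature $\Delta$ specifies, for each $f\in\Delta^{(k)}$, two families of subsets of $[k]$: the \emph{enabling} and the \emph{forbidden} patterns of $f$. A set $X$ of closed formulas is \emph{admissible} if, for each $B\in X$, $\pat_X(B)$ is enabling for the head of $B$. A closed formula $A$ \emph{passes} the test if there are no admissible $X$ and $B\in\sub(A)$ such that $\pat_X(B)$ is forbidden for the head of $B$.\hfill$\triangle$
\end{definition}

In the next proof, a guessed set detects a grid cell that fails to close. This device is known from description logic~\cite{LW}.

\begin{lemma}\label{lem:tests}
From a tiling system $\cT$ one can compute a signature $\Delta$, a connective $g\in\Delta^{(1)}$ and tests $\tau_1,\dots,\tau_r$ such that $\cT$ has a tiling if and only if some closed formula with head $g$ passes all the tests. In such a formula, $g$ occurs only once.
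\end{lemma}

\begin{proof}
Let $\kappa(0)=0$, $\kappa(i)=1$ for odd $i$, and $\kappa(i)=2$ for even $i>0$. Write $\alpha'\to\alpha$ if $(\alpha',\alpha)\in\{(0,1),(1,2),(2,1)\}$. The signature $\Delta$ consists of $g$, a constant $\epsilon$, and binary connectives $[t,\alpha,\beta]$ for $t\in T$ and $\alpha,\beta\in\{0,1,2\}$, where we require $t=t_0$ if $\alpha=\beta=0$. We call the two arguments of a formula $B$ with binary head $\lft B$ and $\dwn B$. Consider the following conditions on all subformulas of a closed formula.
\begin{itemize}
\item[(H)] The argument of $g$ has a head of the form $[t_1,\alpha,\beta]$. Let $B$ have head $[t,\alpha,\beta]$. If $\alpha=0$ then $\lft B=\epsilon$; otherwise $\lft B$ has a head $[t',\alpha',\beta]$ with $\alpha'\to\alpha$ and $(t',t)\in\Hor$. If $\beta=0$ then $\dwn B=\epsilon$; otherwise $\dwn B$ has a head $[t',\alpha,\beta']$ with $\beta'\to\beta$ and $(t',t)\in\Ver$.
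\item[(C)] If $B$ has head $[t,\alpha,\beta]$ with $\alpha,\beta\neq0$, then $\dwn\,\lft B=\lft\,\dwn B$.
\end{itemize}

Given a tiling $\theta$, put $B_{i,j}=[\theta(i,j),\kappa(i),\kappa(j)](B_{i-1,j},B_{i,j-1})$, reading $\epsilon$ when an index is negative. Then $g(B_{n,m})$ satisfies (H) and (C).

Conversely, let $g(B)$ satisfy them. Let $n$ be the number of $\lft$ steps from $B$ to a head with $\alpha=0$, and $m$ the number of $\dwn$ steps to a head with $\beta=0$. Note that $\lft$ preserves $\beta$ and $\dwn$ preserves $\alpha$. By induction on $a\leq n$, using (C), the formulas $B(a,b)=\lft^a\dwn^bB$ with $b\leq m$ have binary heads, and $\dwn B(a,b)=B(a,b+1)$ for $b<m$. The head of $B(n,m)$ has $\alpha=\beta=0$. Hence placing the tile of $B(n-i,m-j)$ at $(i,j)$ gives a tiling.

It remains to express (H) and (C) by tests. For each connective $h$ of $\Delta$, take a test in which every pattern enables $h$ and no pattern enables another connective. Forbid a pattern of $f$ if it contains a position at which (H) does not permit an argument with head $h$. Passing all these tests is equivalent to (H).

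For each $(\alpha,\beta)\in\{1,2\}^2$, take one more test. A pattern $S$ enables $[t,\alpha',\beta']$ in the following cases:
\begin{itemize}
\item $\alpha'\neq\alpha$, $\beta'=\beta$ and $2\in S$;
\item $\alpha'=\alpha$, $\beta'\neq\beta$ and $1\notin S$;
\item $\alpha'\neq\alpha$ and $\beta'\neq\beta$.
\end{itemize}
Nothing else is enabling. The only forbidden pattern is $\{1,2\}$, for the connectives $[t,\alpha,\beta]$. Assume (H), and let $B$ have such a head. An admissible set containing $\lft B$ and $\dwn B$ contains $\dwn\,\lft B$ and omits $\lft\,\dwn B$, so these last two formulas differ. Conversely, if they differ, then $\{\lft B,\dwn B,\dwn\,\lft B\}$ is admissible. So, given (H), these four tests express (C).
\end{proof}

\subsection{From tests to Nmatrices}

We give each connective of $\Delta$ some additional arguments, whose values select the test to be run. The undesignated value marks an admissible set. The two designated values serve to check that all subformulas run the same test.

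\begin{definition}\label{def:three}
Let $\Delta,g,\tau_1,\dots,\tau_r$ be as in Lemma~\ref{lem:tests}, and let $d=r+2$. We define enabling and forbidden patterns of $f\in\Delta^{(k)}$ in each \emph{mode} $t\in\{0,\dots,d\}$.
\begin{itemize}
\item For $1\leq t\leq r$, they are those of $\tau_t$.
\item For $t\in\{0,d-1\}$, no pattern is enabling and exactly the non-empty ones are forbidden.
\item For $t=d$, only $[k]$ is enabling and no pattern is forbidden.
\end{itemize}
The signature $\Sigma$ has a constant $o$, unary connectives $s_0,s_1$, and a $(k+d)$-ary connective $\hat f$ for each $f\in\Delta^{(k)}$. In $\hat f(x_1,\dots,x_k;y_1,\dots,y_d)$ we call the $x_i$ \emph{data arguments} and the $y_j$ \emph{frame arguments}.

The Nmatrix $\Mt_1$ has values $\{\bot,0,1\}$, and the \emph{bits} $0,1$ are designated. The following inputs are \emph{correct}, and have the stated outputs.
\begin{itemize}
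\item For $o$: the empty input, with output $\{1,\bot\}$.
\item For $s_e$: the input $1-e$, with output $\{e\}$, and the input $\bot$, with output $\{e,\bot\}$.
\item For $\hat f$: every input $(\vec x;\vec y)$ for which there is a mode $t$ such that
\[y_j=\bot\ \ (j\leq t),\qquad y_j=j\bmod2\ \ (j>t),\qquad x_i\in\{\bot,\,t\bmod2\}\ \ (i\in[k]),\]
and $S=\{i:x_i=\bot\}$ is not forbidden for $f$ in mode $t$. If $f=g$, the output is $\{0,1\}$. If $f\neq g$, it is $\{t\bmod2,\bot\}$ when $S$ is enabling for $f$ in mode $t$, and $\{t\bmod 2\}$ otherwise.
\end{itemize}
Every other input is \emph{incorrect} and has output $\{\bot,0,1\}$.

The Nmatrix $\Mt_2$ differs from $\Mt_1$ only in the entry $\hat g_{\Mt_2}(\bot;\bot,\dots,\bot)=\{\bot,0,1\}$.\hfill$\triangle$
\end{definition}

Every entry contains a bit. Also, a correct input of a given connective is determined by the positions at which it has $\bot$.

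\begin{proposition}\label{prop:yes}
$\Mt_2$ has no theorems. If $\cT$ has a tiling, then $\Mt_1$ has a closed theorem.
\end{proposition}

\begin{proof}
The map with constant value $\bot$ is a valuation of $\Mt_2$, which proves the first claim.

Let $A$ have head $g$ and pass all the tests. Put $R_1=o$ and $R_j=s_{j\bmod2}(R_{j-1})$ for $1<j\leq d$. For $B=f(B_1,\dots,B_k)\in\sub(A)$, define $\hat B=\hat f(\hat B_1,\dots,\hat B_k;R_1,\dots,R_d)$. Let $w\in\Val(\Mt_1)$. There is a $t$ such that $w(R_j)=\bot$ for $j\leq t$ and $w(R_j)=j\bmod2$ for $j>t$.

We show by induction that every $\hat B$ has a correct input, of mode $t$. By the induction hypothesis, $w(\hat C)\in\{\bot,t\bmod2\}$ for all proper subformulas $C$ of $B$, and the set $X$ of those with $w(\hat C)=\bot$ is admissible in mode $t$. It remains to see that $\pat_X(B)$ is not forbidden. For $1\leq t\leq r$ this holds because $A$ passes $\tau_t$. For $t\in\{0,d-1\}$ we have $X=\emptyset$, and for $t=d$ nothing is forbidden.

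In particular $\hat A$ has a correct input, so $w(\hat A)$ is a bit.
\end{proof}

\begin{proposition}\label{prop:no}
If $\Mt_1$ and $\Mt_2$ are not equivalent, then $\cT$ has a tiling.
\end{proposition}

\begin{proof}
Since $\Val(\Mt_1)\subseteq\Val(\Mt_2)$, there are $\Gamma$, $A$ and $v\in\Val(\Mt_2)$ such that $\Gamma\vdash_{\Mt_1}A$, $v(\Gamma)\subseteq\{0,1\}$ and $v(A)=\bot$. Let $Y=v^{-1}(\bot)$, and call a prevaluation $w$ of $\Mt_1$ \emph{small} if $w^{-1}(\bot)\subseteq Y$. A small prevaluation extends, by choosing bits, to a small valuation, and this designates all of $\Gamma$. Hence no small prevaluation gives $A$ the value $\bot$. In particular, $A$ is not a variable.

\smallskip
\emph{Step 1: under a small valuation, no subformula of $A$ has an incorrect input. Moreover, no proper subformula of $A$ is a variable or has head $\hat g$.}

Let $C$ be a counterexample to the first claim, under a small valuation $w$, or to the second, in which case let $w$ be any small valuation. Choose $C=C_0,C_1,\dots,C_n=A$, each an immediate subformula of the next. Keep $w$ on the proper subformulas of $C$, and give bits to the remaining proper subformulas of $A$, in order of size. The positions of $\bot$ in every input are thus known in advance.

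If $n>0$, both bits are available for $C_0$, and one of them makes the input of $C_1$ incorrect whatever the other bits are. Choose it. All values are then available for $C_1$, and we continue in the same way. In the end $A$ has an incorrect input, as it also does if $n=0$. So $A$ can be given the value $\bot$, a contradiction.

It follows that $v$ restricts to a small prevaluation on the proper subformulas of $A$. As this cannot be extended in $\Mt_1$ by giving $\bot$ to $A$, the valuation $v$ uses the extra entry at $A$. Therefore
\[A=\hat g(B;R_1,\dots,R_d)\quad\text{with }B,R_1,\dots,R_d\in Y.\]

\emph{Step 2: every mode is realized at $A$.}

Let $w_0$ be a valuation of $\Mt_1$ that takes only bits. For $1\leq t\leq d$, let $w_t\in\Val(\Mt_1)$ agree with $v$ on $\sub(R_t)$ and take bits elsewhere. These valuations are small. Put $Y_t=w_t^{-1}(\bot)$, so that $Y_t=Y\cap\sub(R_t)$ for $t\geq1$.

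The input of $A$ under $w_t$ is correct and $w_t(R_t)=\bot$, so $R_1,\dots,R_t\in\sub(R_t)$. Also $R_t\neq R_{t+1}$, because $w_0$ gives them different bits. Hence each $R_t$ is a proper subformula of $R_{t+1}$. It follows that $Y_0\subseteq\dots\subseteq Y_d$, and that $A$ has mode $t$ under $w_t$.

Call $C\in\sub(A)$ \emph{aligned} if $C\in Y$, its head is of the form $\hat f$, and it has mode $t$ under $w_t$ for all $0\leq t\leq d$. We have shown that $A$ is aligned.

\smallskip
\emph{Step 3: a data argument $E$ of an aligned formula $C$ is aligned, and $w_t(E)=t\bmod2$ for $t\leq d-1$.}

First, $E\in Y$. This is known if $C=A$. Otherwise $v$ is small on $\sub(C)$, so the input of $C$ under $v$ is correct. It has mode $d$, since the frame arguments of $C$ lie in $Y_d\subseteq Y$. In that mode, $v(C)=\bot$ requires all data arguments to have value $\bot$.

Mode $d-1$ forbids all non-empty patterns, so $E\notin Y_{d-1}$. Correctness at $C$ now gives $w_t(E)=t\bmod2$ for $t\leq d-1$. On correct inputs, each of $o,s_0,s_1$ can output only one bit. So, by Step 1, the head of $E$ is $\hat f$ for some $f\neq g$.

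Let $\varphi(t)$ be the mode of $E$ under $w_t$. The function $\varphi$ is non-decreasing, and $\varphi(t)\equiv t\pmod2$ for $t\leq d-1$. It is therefore strictly increasing on $\{0,\dots,d-1\}$, and $\varphi(d-1)\neq d$ by parity. Hence $\varphi(t)=t$ for $t\leq d-1$. Finally, $\varphi(d)=d-1$ would force $w_d(E)=(d-1)\bmod2$, making the input of $C$ under $w_d$ incorrect. So $\varphi(d)=d$.

\smallskip
\emph{Step 4: erasing the frames of $A$ gives a formula that passes all the tests.}

Let $\cD$ be the set of formulas reached from $A$ by passing to a data argument one or more times. By Step 3, its members are aligned and lie outside $\sub(R_{d-1})$. None of them is a frame argument of an aligned formula: they take the values $0$ under $w_0$ and $1$ under $w_1$, whereas under $w_1$ a frame argument takes either $\bot$ or its value under $w_0$.

For $C\in\cD\cup\{A\}$, let $\overline C$ be the closed $\Delta$-formula obtained by erasing hats and frame arguments. Suppose that $\overline A$ fails $\tau_t$, as witnessed by an admissible set $X$. Put
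\[Z=Y_t\cup\{E\in\cD:\overline E\in X\}\subseteq Y.\]
For each $C\in\cD\cup\{A\}$, exactly the first $t$ frame arguments of $C$ lie in $Z$, and its data arguments in $Z$ occupy the positions $\pat_X(\overline C)$.

Follow $v$ on $\sub(R_t)$, give $\bot$ to the members of $Z\cap\cD$, and choose bits elsewhere. This defines a small valuation. Indeed, the input of each member of $Z\cap\cD$ is either incorrect, or correct of mode $t$ with an enabling pattern, and $\bot$ is available in both cases. But some subformula $\overline C$ of $\overline A$ has a forbidden pattern in $X$, so $C$ has an incorrect input. This contradicts Step 1.

Thus $\overline A$ passes all the tests, and Lemma~\ref{lem:tests} gives a tiling.
\end{proof}

By the two propositions, $\cT$ has a tiling if and only if $\Mt_1$ and $\Mt_2$ are not equivalent, and also if and only if $\Mt_1$ has a theorem. Both Nmatrices are computable from $\cT$, so we obtain the following.

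\begin{theorem}\label{thm:three}
$\Eqv(\NM_3)$ is $\Pi^0_1$-complete, even for pairs of Nmatrices that differ in one table entry. The problem $\EThm(\NM_3)$ is $\Sigma^0_1$-complete.
\end{theorem}

\section{Decidability of $\Eqv(\NM_2)$}\label{sec4}

If all values of an Nmatrix are designated, every formula is a theorem. If none is, then $\Gamma\vdash A$ holds exactly when $\Gamma\neq\emptyset$. In all other cases $p\nvdash q$ for distinct variables $p,q$. So it suffices to compare $\Sigma$-Nmatrices $\Mt_1,\Mt_2$ with $V=\{0,1\}$ and $D=\{1\}$.

In this section we identify a (pre)valuation with the set of formulas to which it gives the value $0$, and an input with the set of its positions that carry $0$. Let $\sT_i(f)$ and $\sF_i(f)$ be the families of inputs on which $f_{\Mt_i}$ equals $\{1\}$ and $\{0\}$, respectively. Thus $X$ is a valuation of $\Mt_i$ when, for each $A$ with head $f$,
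\[\pat_X(A)\in\sT_i(f)\ \Rightarrow\ A\notin X,\qquad\pat_X(A)\in\sF_i(f)\ \Rightarrow\ A\in X.\]
The inclusion ${\vdash_{\Mt_1}}\subseteq{\vdash_{\Mt_2}}$ says that
\begin{equation}\label{eq:cover}
\text{whenever }A\in Y\in\Val(\Mt_2),\text{ there is }X\in\Val(\Mt_1)\text{ with }A\in X\subseteq Y.
\end{equation}
Call $f$ \emph{truth-preserving} in $\Mt_i$ if $\emptyset\in\sT_i(f)$. Call a family of sets \emph{weakly union-closed} if it contains $S\cup S'$ whenever it contains $S$, $S'$ and $S\cap S'$.

\begin{proposition}\label{prop:two}
Distinct Nmatrices $\Mt_1,\Mt_2$ as above are equivalent if and only if the following three conditions hold.
\begin{enumerate}[(1)]
\item For each $f$, the families $\sF_1(f)$ and $\sF_2(f)$ coincide. This family $\sF(f)$ is closed under supersets and does not contain $\emptyset$.
\item The same connectives are truth-preserving in $\Mt_1$ and $\Mt_2$. For each of them, $\sT_1(f)$ and $\sT_2(f)$ are the same family $\sT(f)$.
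\item At least one of the following holds.
\begin{enumerate}[(a)]
\item For each truth-preserving $f$, $\sT(f)$ is closed under unions.
\item For each truth-preserving $f$, $\sT(f)$ is closed under disjoint unions; and for no connective $f$ does $\sF(f)$ contain two disjoint sets.
\item For each truth-preserving $f$, $\sT(f)$ is weakly union-closed and contains no set $S\cap S'$ with $S,S'\in\sF(f)$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Necessity.} Assume equivalence, and fix distinct variables $p,q$. For disjoint sets $S_i$, write $f[S_1{:}A_1,\dots,S_n{:}A_n]$ for the formula with head $f$ that has $A_i$ at the positions in $S_i$ and $q$ elsewhere.

We have $S\in\sF_i(f)$ if and only if $\{q,f[S{:}p]\}\vdash_{\Mt_i}p$. The connective $f$ is truth-preserving if and only if $q\vdash_{\Mt_i}f(q,\dots,q)$, and in that case $S\in\sT_i(f)$ if and only if $q\vdash_{\Mt_i}f[S{:}p]$. This proves (2) and the first part of (1).

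As the Nmatrices are distinct, we may assume by symmetry that $S_0\in\sT_1(h)\setminus\sT_2(h)$ for some $h$ and $S_0$. Put $u(A)=h[S_0{:}A]$. Let $Y$ be the valuation of $\Mt_2$ that contains all variables except $q$, and contains each compound formula whenever its input permits. Let $\cX$ be the family of valuations of $\Mt_1$ contained in $Y$. If $A\in Y$, then $u(A)\in Y$, and no member of $\cX$ contains both $A$ and $u(A)$. Call a formula \emph{lost} if it lies in $Y$ but in no member of $\cX$. By~\eqref{eq:cover}, no formula is lost.

If $\emptyset\in\sF(f)$, then $u(f(q,\dots,q))$ is lost. Next suppose that $S\subset S'$, $S\in\sF(f)$ and $S'\notin\sF(f)$, and put $B=f[S{:}u(p),\,S'\setminus S{:}p]$. In $\Mt_1$, if $q$ has value $1$ and $u(p)$ has value $0$, then $p$ has value $1$ and $B$ has value $0$. So $\{q,B\}\vdash_{\Mt_1}u(p)$. This fails in $\Mt_2$, where we can give $0$ to $p,u(p)$ and $1$ to $q,B$. Hence (1) holds.

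Suppose that (a), (b) and (c) all fail. If some truth-preserving $g$ has disjoint $S,S'\in\sT(g)$ with $S\cup S'\notin\sT(g)$, then $g[S{:}p,S'{:}u(p)]$ is lost. So the failure of (b) gives disjoint $K,K'\in\sF(f)$ for some $f$. The formula $Z=f[K{:}p,K'{:}u(p)]$ lies in $Y$, and in each member of $\cX$ that contains $p$ or $u(p)$. For any $g,S,S'$, put
\[g\langle S,S',Z\rangle=g[S\cap S'{:}Z,\ S\setminus S'{:}p,\ S'\setminus S{:}u(p)].\]
Its pattern in $Y$ is $S\cup S'$, and its pattern in a member of $\cX$ is one of $\emptyset$, $S\cap S'$, $S$, $S'$. Since no formula is lost, $\sT(g)$ is weakly union-closed for every truth-preserving $g$.

The failure of (c) therefore gives a truth-preserving $g$ and $S,S'\in\sF(g)$ with $S\cap S'\in\sT(g)$. Then $Z'=g\langle S,S',Z\rangle$ lies in $Y$, and a member of $\cX$ contains $Z'$ \emph{exactly} when it contains $p$ or $u(p)$. Finally, the failure of (a) gives a truth-preserving $g'$ and $U,U'\in\sT(g')$ with $U\cup U'\notin\sT(g')$. The pattern of $g'\langle U,U',Z'\rangle$ in a member of $\cX$ is $\emptyset$, $U$ or $U'$, so this formula is lost. This contradiction proves (3).

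\smallskip
\emph{Sufficiency.} The conditions are symmetric, so it is enough to prove~\eqref{eq:cover}. Let $A\in Y\in\Val(\Mt_2)$, and list $\sub(A)$ as $A_1,\dots,A_n=A$ in order of size. Let $Y_j=Y\cap\{A_1,\dots,A_j\}$, and let $\cX_j$ be the family of prevaluations of $\Mt_1$ on $\{A_1,\dots,A_j\}$ that are contained in $Y_j$.

By (1), $\emptyset\in\cX_j$, and a formula forced to take the value $0$ by a subset of $Y$ lies in $Y$. So every member of $\cX_j$ extends to a valuation contained in $Y$, by adding only the formulas that are forced. It therefore suffices to show that $Y_n$ is a union of members of $\cX_n$.

In each case we argue by induction on $j$, starting from $Y_0=\emptyset$. In the induction step, write $B=A_{j+1}$ and $s(X)=\pat_X(B)$, and let $\sT,\sF$ be the families of the head of $B$ in $\Mt_1$. If $B$ is a variable, take $s(X)=\emptyset$ and $\sT=\sF=\emptyset$. Write $X^+=X\cup\{B\}$. For $X\in\cX_j$, we have $X\in\cX_{j+1}$ if $s(X)\notin\sF$, and $X^+\in\cX_{j+1}$ if $B\in Y$ and $s(X)\notin\sT$. By (2),
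\begin{equation}\label{eq:top}
\text{if }B\in Y\text{ and }\emptyset\in\sT,\text{ then }s(Y_j)\notin\sT.
\end{equation}

\emph{Case (a).} We show that $Y_j=\bigcup\cX_j$. All members of $\cX_j$ extend, so we only need, when $B\in Y$, some $X\in\cX_j$ with $s(X)\notin\sT$. If $\emptyset\notin\sT$, take $X=\emptyset$. Otherwise $X$ exists by~\eqref{eq:top} and closure under unions.

\emph{Case (b).} We show that $Y_j$ is a union of pairwise disjoint members of $\cX_j$, which we call blocks and among which we include $\emptyset$. If $B\notin Y$, keep the blocks. If $B\in Y$, at most one block has its pattern in $\sF$; if there is one, add $B$ to it. If there is none, add $B$ to a block whose pattern is not in $\sT$. Such a block exists as in case (a), using closure under disjoint unions.

\emph{Case (c).} Let $\cC_j$ be the least weakly union-closed family containing $\cX_j$. Its members are unions of members of $\cX_j$, so it suffices to show that $Y_j\in\cC_j$. We prove three claims about $X\in\cC_j$, each by induction on the generation of $\cC_j$. In the induction steps, $X=X_1\cup X_2$, where $X_1$, $X_2$ and $X_0=X_1\cap X_2$ were generated earlier.
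\begin{enumerate}[(i)]
\item \emph{If $s(X)\notin\sF$, then $X\in\cC_{j+1}$.} The base case is clear. In the step, no $s(X_i)$ is in $\sF$, by (1), so $X_0,X_1,X_2\in\cC_{j+1}$.
\item \emph{If $B\in Y$ and $\emptyset\notin\sT$, then $X^+\in\cC_{j+1}$.} In the base case, either $s(X)\in\sF$ and $X^+\in\cX_{j+1}$, or all of $X$, $\{B\}$, $\emptyset$ lie in $\cX_{j+1}$. In the step, use $X_1^+\cap X_2^+=X_0^+$.
\item \emph{If $B\in Y$, $\emptyset\in\sT$ and $s(X)\notin\sT$, then $X^+\in\cC_{j+1}$.} The base case is clear. If $s(X_1),s(X_2)\in\sF$, then $s(X_0)\notin\sT$ by (c), so $X_0^+,X_1^+,X_2^+\in\cC_{j+1}$ and we are done. Otherwise we may assume that $s(X_2)\notin\sF$, so that $X_0,X_2\in\cC_{j+1}$ by (i). If $s(X_1)\notin\sT$, combine $X_1^+$ and $X_2$, whose intersection is $X_0$. If $s(X_1)\in\sT$, then $X_1\in\cC_{j+1}$ by (i), and hence $X\in\cC_{j+1}$. Since $\sT$ is weakly union-closed, $s(X_i)\notin\sT$ for some $i\in\{0,2\}$. Now combine $X_i^+$ and $X$, whose intersection is $X_i$.
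\end{enumerate}
Apply these claims to $X=Y_j$: use (i) if $B\notin Y$, and (ii) or (iii) with~\eqref{eq:top} if $B\in Y$. We obtain $Y_{j+1}\in\cC_{j+1}$.
\end{proof}

\begin{example}
Let $\flat$ be unary, with $\flat(0)=\{1\}$ and $\flat(1)=\{0,1\}$ in $\Mt_1$, and unconstrained in $\Mt_2$. The conditions hold trivially, which recovers an equivalence proved in~\cite[Section 5]{CFM}. If classical conjunction is added to both Nmatrices, they remain equivalent by (a). If classical disjunction is added instead, then $\sT(\vee)=\{\emptyset,\{1\},\{2\}\}$ violates (a), (b) and (c). Indeed, $p\vee\flat p$ is then a theorem of $\Mt_1$ only.\hfill$\triangle$
\end{example}

The conditions of Proposition~\ref{prop:two} can be checked by running through pairs of table entries.

\begin{theorem}\label{thm:two}
$\Eqv(\NM_2)$ is decidable in polynomial time.
\end{theorem}

\section{Undecidability of $\MEqv(\NM)$}\label{sec5}

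The reductions for $\Eqv$ refute each false candidate solution by a valuation of its own. To realize a bivaluation, however, one valuation has to serve all formulas at once. We therefore arrange that a bivaluation describes at most \emph{one} candidate tiling. As is usual for universality problems, the Nmatrix then guesses an error in it.

Let $\Sigma$ contain a constant $c$ and a connective $f$ of arity at least $2$, and write $A\circ B=f(A,B,c,\dots,c)$. Let $\cT$ be a tiling system. By adding tiles that match nothing, we may assume that $T=\{0,1\}^\ell$ with $\ell\geq1$. Consider the pairwise distinct closed formulas
\begin{gather*}
E=c\circ c,\qquad X_0=E\circ c,\quad X_{i+1}=X_i\circ c,\qquad Y_0=c\circ E,\quad Y_{j+1}=c\circ Y_j,\\
Z_{i,j,1}=X_i\circ Y_j,\qquad Z_{i,j,h+1}=Z_{i,j,h}\circ c\quad(1\leq h<\ell).
\end{gather*}
For a bivaluation $b$, let $n_b$ be the least $i$ with $b(X_i)=1$, and $m_b$ the least $j$ with $b(Y_j)=1$. Either may be infinite. Put $\theta_b(i,j)=(b(Z_{i,j,1}),\dots,b(Z_{i,j,\ell}))\in T$.

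\begin{definition}\label{def:multi}
The following table lists the \emph{defects}, and for each of them assigns a \emph{regime} to the two axes.
\begin{center}
\begin{tabular}{ll|ll}
defect & & $x$-axis & $y$-axis\\ \hline
$(\mathrm{origin},t)$ & $t\neq t_0$ & first & first\\
$(\mathrm{end},t)$ & $t\neq t_1$ & last & last\\
$(\mathrm{hor},t,t')$ & $(t,t')\notin\Hor$ & pair & any\\
$(\mathrm{ver},t,t')$ & $(t,t')\notin\Ver$ & any & pair
\end{tabular}
\end{center}
An axis is labelled by a sequence of \emph{marks} $\mathsf w,1,2,\mathsf r$. The initial mark is $1$ in regime `first', and is $\mathsf w$ or $1$ otherwise. The mark $\mathsf w$ is followed by $\mathsf w$ or $1$. The mark $1$ is followed by $2$ in regime `pair', and by $\mathsf r$ otherwise. The marks $2$ and $\mathsf r$ are followed by $\mathsf r$.

The \emph{states} are $*$ and, for each defect $\gamma$, a separate copy of the symbols $\mathsf c$, $\mathsf e$, $\mathsf x_\mu$, $\mathsf y_\mu$, $\mathsf z_{u,h}$, where $\mu$ is a mark, $u\in T$ and $h\in[\ell]$. Within the copy for $\gamma$, and with $t,t'$ the tiles named in $\gamma$, define
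\begin{align*}
\mathsf c\cdot\mathsf c&=\{\mathsf e\}, & \mathsf x_1\cdot\mathsf y_1&=\{\mathsf z_{t,1}\},\\
\mathsf e\cdot\mathsf c&=\{\mathsf x_\mu:\mu\text{ initial}\}, & \mathsf x_2\cdot\mathsf y_1&=\{\mathsf z_{t',1}\}\text{ for hor-defects},\\
\mathsf c\cdot\mathsf e&=\{\mathsf y_\mu:\mu\text{ initial}\}, & \mathsf x_1\cdot\mathsf y_2&=\{\mathsf z_{t',1}\}\text{ for ver-defects},\\
\mathsf x_\mu\cdot\mathsf c&=\{\mathsf x_\nu:\nu\text{ may follow }\mu\}, & \mathsf z_{u,h}\cdot\mathsf c&=\{\mathsf z_{u,h+1}\}\text{ for }h<\ell,\\
\mathsf c\cdot\mathsf y_\mu&=\{\mathsf y_\nu:\nu\text{ may follow }\mu\},
\end{align*}
each axis following its own regime. All other products of two states are $\{*\}$.

Some states \emph{demand} a bit. The states $\mathsf x_{\mathsf w},\mathsf y_{\mathsf w}$ demand $0$. The states $\mathsf x_1,\mathsf y_1$ demand $1$ if their axis has regime `last', and $0$ if it has regime `pair'. The state $\mathsf z_{u,h}$ demands the $h$-th bit of $u$.

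The values of the $\Sigma$-Nmatrix $\Mt_\cT$ are the pairs (state, bit) that respect these demands, and those with bit $1$ are designated. Each connective outputs all values whose state is permitted, as follows. The constant $c$ permits every copy of $\mathsf c$. On arguments with states $q_1,\dots,q_k$, the connective $f$ permits the states in $q_1\cdot q_2$ if $q_3,\dots,q_k$ are copies of $\mathsf c$, and only $*$ otherwise. All other connectives permit only $*$.\hfill$\triangle$
\end{definition}

Thus $b\in\BVal(\Mt_\cT)$ if and only if there is a permitted assignment of states to all formulas whose demands are met by $b$.

\begin{proposition}\label{prop:multi}
$\cT$ has a tiling if and only if $\BVal(\Mt_\cT)\neq\BVal(\Ut_\Sigma)$.
\end{proposition}

\begin{proof}
Let $\theta$ tile $\{0,\dots,n\}\times\{0,\dots,m\}$. Choose $b$ with $n_b=n$, $m_b=m$ and $\theta_b=\theta$ on this rectangle, and suppose that $b\in\BVal(\Mt_\cT)$. The state of $c$ selects a defect $\gamma$, and the states of the $X_i$ and $Y_j$ label the axes according to $\gamma$.

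Since $b(X_n)=1$, the mark of $X_n$ is not $\mathsf w$. So some $X_i$ with $i\leq n$ has mark $1$. Moreover $i=0$ in regime `first', $i=n$ in regime `last', and $i<n$ in regime `pair'. In the same way we find $Y_j$ with mark $1$. The demands on the formulas $Z_{i,j,h}$ give $\theta(i,j)=t$. For a hor-defect we also get $\theta(i+1,j)=t'$, and for a ver-defect $\theta(i,j+1)=t'$. In each of the four cases, $\theta$ is not a tiling. So $b\notin\BVal(\Mt_\cT)$.

Now suppose that $\cT$ has no tiling, and let $b$ be any bivaluation. If $n_b$ and $m_b$ are finite, then the restriction of $\theta_b$ to $\{0,\dots,n_b\}\times\{0,\dots,m_b\}$ exhibits a defect $\gamma$ at some position $(i,j)$. Label the axes so that $X_i$ and $Y_j$ have mark $1$. Otherwise take any end-defect $\gamma$, and on each axis use the mark $\mathsf w$ until the first formula with $b$-value $1$, if there is one. In this case one axis carries only $\mathsf w$.

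Give $c$, $E$, the $X_i$ and the $Y_j$ the corresponding states in the copy for $\gamma$, and give each variable the state $*$. The states of the other formulas are now determined. By induction, all of them are $*$, except for those of the $Z$-formulas at the one or two positions of the defect in the first case. All demands are met by $b$, so $b\in\BVal(\Mt_\cT)$.
\end{proof}

\begin{theorem}\label{thm:multi}
$\MEqv(\NM)$ is $\Pi^0_1$-complete. This remains true over any fixed signature $\Sigma$ with a constant and a connective of arity at least $2$, even when one of the two Nmatrices is $\Ut_\Sigma$.
\end{theorem}

\section{Decidable cases of $\MEqv$}\label{sec6}

The reduction of Section~\ref{sec5} uses a constant and an unbounded number of values. We show that both are unavoidable. Throughout, $\Mt_i=\langle V_i,D_i,\cdot_{\Mt_i}\rangle$ for $i=1,2$.

\subsection{Signatures without constants}

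Assume that $\Sigma^{(0)}=\emptyset$. Let $W$ be the set of words over $\Sigma^{(1)}$, with empty word $\lambda$. A \emph{stem} is a variable or a formula whose head has arity at least $2$. Every formula can be written uniquely as $\omega B$ with $\omega\in W$ and $B$ a stem. A \emph{run} of $\Mt_i$ is a map $\rho:W\to V_i$ with $\rho(s\omega)\in s_{\Mt_i}(\rho(\omega))$ for all $s\in\Sigma^{(1)}$ and $\omega\in W$. To build a valuation is to choose, for each stem $B$ in order of size, a run $\omega\mapsto v(\omega B)$ whose value at $\lambda$ is permitted for $B$.

\begin{definition}
Let $Q=\{(a,b)\in V_1\times V_2:a\in D_1\Leftrightarrow b\in D_2\}$, and let $R\subseteq Q$. A \emph{challenge} to $R$ is a pair $(\rho,Y)$, with $\rho$ a run of $\Mt_1$, such that either $Y=V_2$, or
\[\rho(\lambda)\in f_{\Mt_1}(a_1,\dots,a_k)\quad\text{and}\quad Y=f_{\Mt_2}(b_1,\dots,b_k)\]
for some $f$ of arity $k\geq2$ and some $(a_1,b_1),\dots,(a_k,b_k)\in R$. An \emph{answer} is a run $\rho'$ of $\Mt_2$ with $\rho'(\lambda)\in Y$ and $(\rho(\omega),\rho'(\omega))\in R$ for all $\omega\in W$. We call $R$ a \emph{simulation} if every challenge to it has an answer.\hfill$\triangle$
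\end{definition}

The graph of a strict homomorphism~\cite{AZ,CMR} is a simulation. To show that the existence of a simulation is also necessary, we use a random colouring, as in Erd\H{o}s's lower bound for Ramsey numbers~\cite{Erdos}. Random structures play a similar role in the containment results of Feder and Vardi~\cite{FV}.

\begin{proposition}\label{prop:sim}
If $\Sigma$ has no constants, then $\BVal(\Mt_1)\subseteq\BVal(\Mt_2)$ if and only if there is a simulation.
\end{proposition}

\begin{proof}
Given a simulation $R$ and $v_1\in\Val(\Mt_1)$, we build $v_2\in\Val(\Mt_2)$ stem by stem, keeping $(v_1(A),v_2(A))\in R$. At a stem $B$, the run $\omega\mapsto v_1(\omega B)$ and the set of values permitted for $v_2(B)$ form a challenge, and we use an answer to it. The resulting $v_2$ matches $v_1$.

Conversely, assume the inclusion, and suppose that each $R\subseteq Q$ has a challenge $(\rho_R,Y_R)$ with no answer. By K\"onig's lemma there is a $d$ such that none of these challenges can be answered even on the set $W_d$ of words of length at most $d$. Let $\cP$ be a finite set of runs of $\Mt_1$ that contains every $\rho_R$ and, for each $a\in V_1$, a run starting at $a$.

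Put $K=|V_2|^{|W_d|}$ and $J=|Q|+1$. Let $h$ be a large integer, and put $M=Kh^2$. Take $|\cP|KM$ variables, and \emph{colour} $KM$ of them with each $\rho\in\cP$. Let $F_0$ consist of the formulas $\omega p$, with $p$ one of these variables and $\omega\in W_d$, and let
\[F_{j+1}=F_j\cup\{\omega f(A_1,\dots,A_k):\omega\in W_d,\ k\geq2,\ f\in\Sigma^{(k)},\ A_1,\dots,A_k\in F_j\}.\]
The size of $F_J$ is bounded by a polynomial in $h$.

We claim that the compound stems can be coloured by members of $\cP$ so that:
\begin{itemize}
\item[($\dagger$)] for each $f$ of arity $k\geq2$, each $\rho\in\cP$, and all $h$-element sets $X_1,\dots,X_k\subseteq F_J$, some $f(A_1,\dots,A_k)$ with $A_i\in X_i$ has colour $\rho$.
\end{itemize}
Indeed, choose the colours uniformly and independently. For given $f$ and $\rho$, the probability of failure is at most $|F_J|^{kh}(1-1/|\cP|)^{h^2}$, which tends to $0$ as $h$ grows.

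Fix such an $h$ and such a colouring. Define $v_1\in\Val(\Mt_1)$ by using at each stem its colour, if it has one and that run is permitted, and any permitted run otherwise. Let $v_2\in\Val(\Mt_2)$ match $v_1$. Let $R_j\subseteq Q$ be the set of pairs that equal $(v_1(A),v_2(A))$ for at least $M$ formulas $A\in F_j$. These sets increase with $j$, so $R_j=R_{j+1}$ for some $j<J$. Call this set $R$, and write $(\rho,Y)=(\rho_R,Y_R)$.

There are at least $KM$ stems $B\in F_{j+1}$ at which $v_1$ uses $\rho$ and $v_2(B)\in Y$. If $Y=V_2$, take the variables of colour $\rho$. Otherwise the challenge comes from some $f$ and some pairs $(a_i,b_i)\in R_j$. For each $i$, choose $M$ formulas in $F_j$ that realize $(a_i,b_i)$, and split them into $Kh$ blocks of size $h$. Applying ($\dagger$) to each tuple of blocks gives $(Kh)^k\geq KM$ distinct stems as required.

At least $M$ of these stems give the same map $\rho':\omega\mapsto v_2(\omega B)$ on $W_d$. Then $(\rho(\omega),\rho'(\omega))\in R_{j+1}=R$ for all $\omega\in W_d$. So $\rho'$ answers $(\rho,Y)$ on $W_d$, a contradiction.
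\end{proof}

There are finitely many $R\subseteq Q$. The statement that a given $R$ is a simulation is a monadic second-order sentence about $W$, so Rabin's theorem applies.

\begin{theorem}\label{thm:noconst}
$\MEqv$ is decidable on the class of Nmatrices whose signatures have no constants.
\end{theorem}

\subsection{Boundedly many truth-values}

Fix $V_1,V_2,D_1,D_2$ with $|V_1|,|V_2|\leq n$, and let the signature vary. Its arities are unbounded, so we first separate a connective into the different ways of repeating its arguments.

An \emph{operation} $o$ of arity $k$ is a symbol with a \emph{table}, that is, a pair of maps $o_i:V_i^k\to2^{V_i}\setminus\{\emptyset\}$ for $i=1,2$. Different operations may have the same table. For a finite set $O$ of operations, \emph{$O$-terms} are built from variables by applying operations to \emph{pairwise distinct} arguments. An \emph{$i$-prevaluation} of $O$-terms is defined as usual from the maps $o_i$. We say that $O$ \emph{separates} if some $1$-prevaluation with finite domain is matched by no $2$-prevaluation. A superset of a separating set separates.

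Given $\Mt_1$ and $\Mt_2$, let $O(\Mt_1,\Mt_2)$ have one operation for each $f\in\Sigma^{(k)}$ and each partition of $[k]$. Its arguments correspond to the blocks, in a fixed order, and its table is obtained by identifying the arguments of $f$ within each block. Formulas then correspond bijectively to terms. By compactness,
\[\BVal(\Mt_1)\not\subseteq\BVal(\Mt_2)\quad\text{if and only if}\quad O(\Mt_1,\Mt_2)\text{ separates}.\]

\begin{lemma}\label{lem:witness}
There is a number $C$, depending only on $V_1,V_2,D_1,D_2$, such that every separating set $O(\Mt_1,\Mt_2)$ has a separating subset of at most $C$ operations, each of arity at most $C$.
\end{lemma}

\begin{proof}
A \emph{profile} is a tuple $(U,u,Y_1,Y_2)$ with $u\in U\subseteq V_1\times V_2$ and $Y_i\subseteq V_i$. An operation $o$ \emph{has} this profile if $o_1(\vec a)=Y_1$ and $o_2(\vec b)=Y_2$ for some list $(a_1,b_1),\dots,(a_r,b_r)$ that consists of $u$ twice and each other member of $U$ once. There are finitely many profiles, and an operation that has one has arity at most $n^2+1$.

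Suppose that the lemma fails. Then there are separating sets $O_1,O_2,\dots$ of the form $O(\Mt_1,\Mt_2)$ such that $O_j$ violates the conclusion for $C=j$. This property passes to subsequences. So we may assume that, for each profile, the number of operations in $O_j$ that have it either tends to infinity or is always at most a fixed number $N$. In the first case we call the profile \emph{frequent}.

Call an operation \emph{wide} if its arity exceeds $n^2(N+1)$, and \emph{narrow} otherwise. By Dickson's lemma we may further assume that, for each narrow table, the number of operations in $O_j$ with that table does not decrease with $j$. We can thus regard the narrow operations of $O_1$ as members of every $O_j$.

Let $o\in O_1$ be wide, of arity $k$. Let $\vec a\in V_1^k$, $\vec b\in V_2^k$ and $U=\{(a_i,b_i):i\in[k]\}$. Some $u\in U$ occurs at $N+2$ or more positions. Split these positions into two non-empty groups, and group the remaining positions according to their pair. Identifying the arguments within each group gives another operation of $O_1$, and different splittings give different operations. So more than $N$ operations of $O_1$ have the profile $(U,u,o_1(\vec a),o_2(\vec b))$, which is therefore frequent.

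Let $v$ be a $1$-prevaluation, with finite domain $G$, which shows that $O_1$ separates. Consider all pairs $(B,\vec b)$ where $B=o(A_1,\dots,A_k)\in G$ has a wide head and $\vec b\in V_2^k$. Write $a_i=v(A_i)$. By the previous paragraph, for all large $j$ we can choose for each such pair an operation $o'=o^{B,\vec b}\in O_j$, of arity $r\leq n^2+1$, and distinct indices $i_1,\dots,i_r$ such that
\[o'_1(a_{i_1},\dots,a_{i_r})=o_1(\vec a),\qquad o'_2(b_{i_1},\dots,b_{i_r})=o_2(\vec b).\]
Since the profiles involved are frequent, these operations can be chosen distinct from each other and from the narrow operations of $O_1$. Let $O'\subseteq O_j$ consist of them and the narrow operations of $O_1$. The size and the arities of $O'$ are bounded independently of $j$. We reach a contradiction by showing that $O'$ separates.

Define the \emph{copies} of each $B\in G$ recursively. A variable is its own only copy. If $B=o(A_1,\dots,A_k)$ with $o$ narrow, its copies are the terms $o(A_1',\dots,A_k')$, where each $A_i'$ is a copy of $A_i$. If $o$ is wide, they are the terms $o^{B,\vec b}(A'_{i_1},\dots,A'_{i_r})$, for all $\vec b$ and all copies of the selected arguments. By induction, distinct members of $G$ have no common copy, so all copies are $O'$-terms. Giving each copy of $B$ the value $v(B)$ defines a $1$-prevaluation $v'$ with finite domain.

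Suppose that a $2$-prevaluation $w'$ matches $v'$. Select one copy $B^*$ of each $B\in G$ recursively, using the selected copies of its arguments and, if its head is wide, the tuple $\vec b=(w'(A_1^*),\dots,w'(A_k^*))$. Then $B\mapsto w'(B^*)$ is a $2$-prevaluation on $G$ that matches $v$, which is impossible. So $O'$ separates.
\end{proof}

\begin{theorem}\label{thm:bounded}
$\MEqv(\NM_n)$ is decidable for each $n$.
\end{theorem}

\begin{proof}
Up to renaming, there are finitely many choices of $V_1,V_2,D_1,D_2$. For each of them there are, again up to renaming, finitely many sets of operations within the bound of Lemma~\ref{lem:witness}. The finite list of those that separate can be built into an algorithm. On input $\Mt_1,\Mt_2$, it checks whether one of them occurs in $O(\Mt_1,\Mt_2)$ or in $O(\Mt_2,\Mt_1)$.
\end{proof}

This proof does not compute the algorithm from $n$, and by Theorem~\ref{thm:multi} it cannot be so computed.

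\section{Equivalence over a fixed signature}\label{sec7}

Two more facts are needed to classify the signatures.

\begin{proposition}\label{prop:unary}
$\Eqv$ and $\MEqv$ are decidable for Nmatrices whose connectives all have arity at most $1$.
\end{proposition}

\begin{proof}
The language is a disjoint union of copies of the tree $W$ of words over $\Sigma^{(1)}$, one for each variable and each constant. Valuations are chosen independently on these trees. Hence $\Gamma\der_\Mt\Theta$ holds if and only if its restriction to some tree holds. So a consequence that holds in one Nmatrix and fails in the other can be restricted to at most two trees; in the single-conclusion case, one of them is the tree of the conclusion. After renaming, it uses at most two fixed variables.

Formulas in these two variables form finitely many copies of $W$. Sets of such formulas, and prevaluations on them, are described by finite tuples of subsets of $W$. The existence of a distinguishing consequence is thus a monadic second-order sentence about $W$, and Rabin's theorem applies.
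\end{proof}

\begin{lemma}\label{lem:binary}
Let $\Sigma$ have a connective $f$ of arity at least $2$. From any Nmatrix $\Kt=\langle V,D,\cdot_\Kt\rangle$, over any signature, one can compute a $\Sigma$-Nmatrix $\Mt$ that has a theorem if and only if $\Kt$ has a closed theorem.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_n$ be the connectives of $\Kt$. The values of $\Mt$ are the members of $V$, three new values $c,d,e$, and the tuples $(h,x_1,\dots,x_j)$, where $h$ is a $k$-ary connective of $\Kt$, $0\leq j\leq k$ and $x_i\in V$. The designated set is $D$. We sort the values into \emph{kinds}: the set $V$, the three singletons $\{c\},\{d\},\{e\}$, and the sets of tuples with the same $h$ and $j$.

All connectives other than $f$ output $\{e\}$. The output of $f$ depends only on its first two arguments $x,y$, and we write it $x\circ y$. If $x$ and $y$ have the same kind, then $x\circ y=\{c\}$, except that $c\circ c=\{d\}$. Further, for $i<n$, for $k$-ary $h$, and for $j<k$ and $y\in V$,
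\begin{align*}
d\circ e&=\{(h_1)\}, & (h,x_1,\dots,x_j)\circ y&=\{(h,x_1,\dots,x_j,y)\},\\
(h_i)\circ e&=\{(h_{i+1})\}, & (h,x_1,\dots,x_k)\circ d&=h_\Kt(x_1,\dots,x_k).
\end{align*}
In all remaining cases, $x\circ y=\{e\}$.

For formulas, write $A\circ B=f(A,B,\dots,B)$. The formula $E=p\circ(p\circ p)$ always has the value $e$: it is computed as $x\circ c$ if $p$ has a value $x\neq c$, and as $c\circ d$ otherwise. Hence $G=(E\circ E)\circ(E\circ E)$ always has the value $d$, and for each $h$ we obtain a formula $N_h$ that always has the value $(h)$. Translate the closed formulas of $\Kt$ by
\[h(A_1,\dots,A_k)^*=(\cdots(N_h\circ A_1^*)\cdots\circ A_k^*)\circ G.\]
For each $v\in\Val(\Mt)$, the map $A\mapsto v(A^*)$ is a prevaluation of $\Kt$. So closed theorems of $\Kt$ translate into theorems of $\Mt$.

Conversely, give every variable the value $e$. The kind of an output depends only on the kinds of the inputs, so every $\Sigma$-formula now has a definite kind. Following the clauses above, we recursively decode each formula of kind $V$ into a closed formula of $\Kt$, and each formula of the kind given by $h$ and $j$ into a $j$-tuple of closed formulas. Evaluating these by any $w\in\Val(\Kt)$ defines a valuation of $\Mt$. So a theorem of $\Mt$ has kind $V$ and decodes into a closed theorem of $\Kt$.
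\end{proof}

\begin{theorem}\label{thm:sig}
Let $\Sigma$ be a signature.
\begin{enumerate}[(1)]
\item $\Eqv(\NM_\Sigma)$ is $\Pi^0_1$-complete if $\Sigma$ has a connective of arity at least $2$, and decidable otherwise.
\item $\MEqv(\NM_\Sigma)$ is $\Pi^0_1$-complete if $\Sigma$ has both a constant and a connective of arity at least $2$, and decidable otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:yes} and~\ref{prop:no}, the Nmatrix $\Mt_1$ of Definition~\ref{def:three} has a closed theorem if and only if $\cT$ has a tiling. Applying Lemma~\ref{lem:binary} and then Proposition~\ref{prop:tilde} gives the hardness in (1). The hardness in (2) is Theorem~\ref{thm:multi}. The decidable cases are Proposition~\ref{prop:unary} and Theorem~\ref{thm:noconst}.
\end{proof}

Theorem~\ref{thm:three} bounds the number of values but not the arities, and Theorem~\ref{thm:sig} does the opposite. No undecidability result can bound both.

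\begin{proposition}
For each $n$ and $k$, $\Eqv$ is decidable for Nmatrices with at most $n$ values and with connectives of arity at most $k$.
\end{proposition}

\begin{proof}
Fix the two sets of values and their designated subsets. A pair of Nmatrices is described, up to renaming connectives, by the vector that counts the connectives with each of the finitely many possible pairs of tables. Adding connectives preserves non-equivalence, since prevaluations extend. So the vectors of non-equivalent pairs form an upward closed set. By Dickson's lemma this set has finitely many minimal elements, and is therefore decidable.
\end{proof}

\section{Conclusion}\label{sec8}

The undecidability theorem of~\cite{CFM} holds with three truth-values, and it holds with a single binary connective. Both bounds are optimal. Multiple-conclusion equivalence is undecidable too, but it becomes decidable as soon as constants are excluded or the number of values is bounded. In particular, for three-valued Nmatrices one can decide whether the multiple-conclusion logics coincide, although one cannot decide this for their single-conclusion fragments.

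Some related questions are not settled here. Theorem~\ref{thm:three} shows that theorem existence is undecidable with three values, but Proposition~\ref{prop:two} does not decide it with two, and we do not know whether $\EThm(\NM_2)$ is decidable. We have not determined the complexity of the problems decided through Rabin's theorem. Finally, Lemma~\ref{lem:witness} gives no explicit bound, and it would be useful to have one for small numbers of values.

\end{document}
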